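\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}

\begin{document}

\title[A short proof for semilinear inverse problems]{Inverse problems for semilinear elliptic equations: a short proof by extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson, Nurminen and Salo proved that Cauchy data for $\Delta u + a(x,u) = 0$ determine a low regularity nonlinearity $a$ near the graph of a given solution, up to a gauge. We give a short proof by extending the equation to a larger ball on which it is well-posed. The proof also works under weaker assumptions on $a$.
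\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $\Om \subseteq \mR^n$, $n \geq 2$, be a bounded open set with smooth boundary. We consider the problem of recovering the real valued function $a(x,t)$ in the equation
\begin{equation}\label{eq_main}
\Delta u(x) + a(x,u(x)) = 0 \text{ in $\Om$}
\end{equation}
from the Cauchy data of solutions. The classical approach, due to Isakov \cite{Isa93}, is to differentiate the nonlinear Dirichlet-to-Neumann (DN) map and apply a uniqueness theorem for the linear Schr\"odinger equation. It was carried out for \eqref{eq_main} in \cite{IS94, IN95, Sun10} under conditions, such as $\p_t a \leq 0$, that make the Dirichlet problem well-posed. Higher order linearization \cite{FO20, LLLS21} needs no sign condition, but it recovers only the Taylor series of $a$ in $t$.

Johansson, Nurminen and Salo showed that $a$ can be recovered near a fixed solution with no well-posedness assumption. They treated regular nonlinearities in \cite{JNS23} (see \cite{NS25} for a biharmonic analogue), and nonlinearities that are $L^r$ in $x$ and $C^{1,\alpha}$ in $t$ in \cite{JNS26}. Much of their argument goes into compensating for the lack of a DN map. Here we show that the general case reduces to a well-posed one, where the classical approach applies directly.

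To state the results, fix an exponent $r$ with
\[
\max\{n/2,\, 4/3\} < r < \infty.
\]
We call $a$ \emph{admissible} in $\Om$ if it is measurable in $x$, is $C^1$ in $t$ for a.e.\ $x$, and satisfies
\begin{equation}\label{eq_admissible}
\sup_{|t| \leq M} \big( |a(\,\cdot\,,t)| + |\p_t a(\,\cdot\,,t)| \big) \in L^r(\Om) \quad \text{for every $M > 0$.}
\end{equation}
For $w \in W^{2,r}(\Om)$ and $\delta > 0$, the local Cauchy data set is
\[
C_a^{w,\delta} = \{ (u|_{\p\Om}, \p_\nu u|_{\p\Om}) : u \in W^{2,r}(\Om) \text{ solves \eqref{eq_main}},\ \norm{u-w}_{W^{2,r}(\Om)} \leq \delta \}.
\]
The first theorem concerns two equations that share a solution.

\begin{Theorem}\label{thm_main1}
Let $a_1, a_2$ be admissible, and let $w \in W^{2,r}(\Om)$ satisfy $\Delta w + a_j(x,w) = 0$ in $\Om$ for $j=1,2$. Assume that $C_{a_1}^{w,\delta} \subseteq C_{a_2}^{0,C}$ for some $\delta, C > 0$. Then there is $\eps > 0$ such that for a.e.\ $x \in \Om$,
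\[
a_1(x,w(x)+\lambda) = a_2(x,w(x)+\lambda) \quad \text{whenever $|\lambda| < \eps$.}
\]
\end{Theorem}

In general one must allow for the gauge observed in \cite{Sun10}. If $\varphi \in W^{2,r}(\Om)$ has zero Cauchy data, then $u \mapsto u - \varphi$ preserves Cauchy data and takes solutions for $a$ to solutions for
\[
(T_\varphi a)(x,t) = \Delta\varphi(x) + a(x,t+\varphi(x)).
\]

\begin{Theorem}\label{thm_main2}
Let $a_1, a_2$ be admissible, and let $w_1 \in W^{2,r}(\Om)$ satisfy $\Delta w_1 + a_1(x,w_1) = 0$ in $\Om$. Assume that
\begin{equation}\label{eq_inclusion}
C_{a_1}^{w_1,\delta} \subseteq C_{a_2}^{0,C}
\end{equation}
for some $\delta, C > 0$. Then there are $\eps > 0$ and $\varphi \in W^{2,r}(\Om)$ with $\varphi|_{\p\Om} = \p_\nu\varphi|_{\p\Om} = 0$ such that for a.e.\ $x \in \Om$,
\[
a_1(x,w_1(x)+\lambda) = (T_\varphi a_2)(x,w_1(x)+\lambda) \quad \text{whenever $|\lambda| < \eps$.}
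\]
One can take $\varphi = w_2 - w_1$, where $w_2 \in W^{2,r}(\Om)$ is any solution of $\Delta w_2 + a_2(x,w_2) = 0$ with the same Cauchy data as $w_1$.
\end{Theorem}

Such a $w_2$ exists by \eqref{eq_inclusion}, and Theorem \ref{thm_main1} is the case $w_1 = w_2 = w$. These statements contain \cite[Theorems 1.1 and 1.2]{JNS26}, which assume $a_j \in L^r(\Om, C^{1,\alpha}(\mR))$ with $r > n/2$ and $r \geq 2$. We need no modulus of continuity for $\p_t a_j$, and the range of exponents widens to $r > 3/2$ for $n=3$ and $r > 4/3$ for $n=2$.

\subsection*{Methods}

After subtracting $w_j$, both equations have the solution $0$. We continue both of them to a ball $B \supseteq \ol{\Om}$ by the same linear equation $\Delta u + cu = 0$ in $B \setminus \ol{\Om}$. For all but countably many constants $c$, both extended equations are well-posed for small Dirichlet data $f$ on $\p B$. The inverse function theorem then gives two $C^1$ solution maps $S_1$ and $S_2$. The main step is to deduce from \eqref{eq_inclusion}, by gluing and compactness, that $S_1(f) = S_2(f)$ outside $\Om$. Thus the nonlinear DN maps on $\p B$ agree. Linearization gives $S_1 = S_2$, and so the nonlinearities agree on the graphs of all small solutions.

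In \cite{JNS26} the second solution map is defined through \eqref{eq_inclusion}, and its differentiability is proved using stability estimates for the Cauchy problem and a projection built from a fourth order equation. Here $S_2$ is $C^1$ by construction, so these steps disappear. So does the solvability theory modulo a finite dimensional kernel. We also replace the Runge approximation theorem and the construction of local positive solutions by one duality argument. Besides standard Sobolev and elliptic theory, we quote only unique continuation and uniqueness for the linear inverse problem. Both are also used in \cite{JNS26}, and the latter corresponds to the special case $a_j(x,t) = q_j(x)t$ of Theorem \ref{thm_main1}.

Several ingredients come from earlier work. Enlarging the domain is a familiar device in the linear Calder\'on problem (see e.g.\ \cite{Nac96}), and \cite{JNS26} uses a larger ball to solve auxiliary linear equations. What we add is its use for the nonlinear equations themselves. Our compactness step is a qualitative form of the argument in \cite[Lemma 4.3]{JNS26}. The linearization follows \cite{Isa93, IS94, Sun10}, and the final covering argument follows \cite{JNS23, JNS26}. The duality argument is that of Lax and Malgrange \cite{Lax56, Mal56}, applied to a point evaluation; compare the use of Green functions in \cite{LLS20}.

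Section \ref{sec_linear} deals with linear equations and the choice of $c$. The solution maps are constructed and compared in Section \ref{sec_maps}. Section \ref{sec_inverse} proves Theorem \ref{thm_main2}, using a fact about linear solutions that is established in Section \ref{sec_nonvanishing}.

\section{Linear equations in a larger ball}\label{sec_linear}

Fix an open ball $B \supseteq \ol{\Om}$ and write
\[
E = B \setminus \ol{\Om}, \qquad X = W^{2,r}(B), \qquad Y = W^{2-1/r,r}(\p B).
\]
All functions are real valued. Since $r > n/2$, the space $X$ embeds compactly in $C(\ol{B})$ and continuously in $H^1(B)$, and Green's formulas hold in $X$ by density of smooth functions. For $q \in L^r(B)$ define
\[
L_q \colon X \to L^r(B) \times Y, \qquad L_q u = (\Delta u + qu, u|_{\p B}).
\]
The operator $L_0$ is an isomorphism \cite[Theorem 9.15]{GT01}, and $L_q - L_0$ is compact. Hence $L_q$ is an isomorphism as soon as it is injective. In this case we call $q$ \emph{nonresonant}.

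\begin{Proposition}\label{prop_nonresonant}
Let $q \in L^r(\Om)$. For all but countably many $c \in \mR$, the potential $q^c$ equal to $q$ in $\Om$ and to $c$ in $E$ is nonresonant.
\end{Proposition}

The proof uses the unique continuation theorem of \cite[Theorem 6.3 and Remark 6.7]{JK85} (for $n=2$ see also \cite{ABG81}), in the following form.

\begin{Theorem}[Unique continuation]\label{thm_ucp}
Let $U \subseteq \mR^n$ be open and connected. Suppose that $u \in W^{2,r}_{\mathrm{loc}}(U)$ satisfies $|\Delta u| \leq m|u|$ a.e.\ for some $m \in L^r_{\mathrm{loc}}(U)$. If $u$ vanishes in a nonempty open subset of $U$, then $u = 0$ in $U$.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{prop_nonresonant}]
For each exceptional $c$ choose a nonzero $\psi_c \in \ker L_{q^c}$. By Theorem \ref{thm_ucp}, $\psi_c|_E \neq 0$. If $c$ and $d$ are exceptional, Green's formula gives
\[
0 = \int_B (\psi_c \Delta\psi_d - \psi_d \Delta\psi_c) \,dx = (c-d) \int_E \psi_c \psi_d \,dx.
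\]
Thus the functions $\psi_c|_E$ are nonzero and pairwise orthogonal in the separable space $L^2(E)$, so there are at most countably many of them.
\end{proof}

The other result that we quote is the $L^r$ version of the uniqueness theorems of \cite{SU87, Buk08}. For $n \geq 3$ it is contained in \cite[Theorem 1.1]{DKS13}, and the Euclidean case is due to Jerison and Kenig (see \cite{Cha90}). For $n=2$ it is \cite[Theorem 2.1]{BTW20}, and this is the only reason for assuming $r > 4/3$.

\begin{Theorem}[Linear uniqueness]\label{thm_linear}
Let $q_1, q_2 \in L^r(B)$, and suppose that $0$ is not a Dirichlet eigenvalue of $\Delta + q_j$ in $B$ for $j = 1,2$. If the DN maps $\Lambda_{q_j} \colon H^{1/2}(\p B) \to H^{-1/2}(\p B)$ are equal, then $q_1 = q_2$.
\end{Theorem}

Although this theorem is formulated for $H^1$ solutions, it applies to nonresonant potentials. Indeed, let $q$ be nonresonant and let $\psi \in H^1_0(B)$ solve $(\Delta+q)\psi = 0$ weakly. Testing against $L_q^{-1}(F,0)$ gives $\int_B \psi F \,dx = 0$ for all $F \in C_c^\infty(B)$, so $\psi = 0$. Moreover, by Green's formula
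\begin{equation}\label{eq_dn}
\Lambda_q h = \p_\nu \big( L_q^{-1}(0,h) \big)|_{\p B}, \qquad h \in C^\infty(\p B),
\end{equation}
and these values determine $\Lambda_q$ by density.

\section{Solution maps for the extended equations}\label{sec_maps}

Let $a_j$ and $w_j$ be as in Theorem \ref{thm_main2}. For $j=1,2$ define
\[
b_j(x,t) =
\begin{cases}
a_j(x,w_j(x)+t) - a_j(x,w_j(x)), & x \in \Om, \\
ct, & x \in B \setminus \Om.
\end{cases}
\]
By Proposition \ref{prop_nonresonant} we can fix $c$ so that both potentials $\p_t b_j(\,\cdot\,,0)$ are nonresonant. Since $w_j$ is bounded, $b_j$ is admissible in $B$. Also $b_j(x,0) = 0$, and $u$ solves $\Delta u + b_j(x,u) = 0$ in $\Om$ exactly when $w_j + u$ solves \eqref{eq_main} with $a = a_j$.

\begin{Proposition}\label{prop_maps}
There are an open ball $V \subseteq Y$ centered at $0$ and $C^1$ maps $S_1, S_2 \colon V \to X$ with $S_j(0) = 0$, such that the following hold for all $f \in V$.
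\begin{enumerate}
\item[(a)] The function $u = S_j(f)$ solves $\Delta u + b_j(x,u) = 0$ in $B$ with $u|_{\p B} = f$.
\item[(b)] The potential $q_{j,f} = \p_t b_j(\,\cdot\,,S_j(f))$ is nonresonant, and
\[
DS_j(f)h = L_{q_{j,f}}^{-1}(0,h), \qquad h \in Y.
\]
\item[(c)] $S_1(f) = S_2(f)$ in $E$.
\end{enumerate}
\end{Proposition}

We first recall a standard property of superposition operators.

\begin{Lemma}\label{lemma_superposition}
If $b$ is admissible in $B$, then $u \mapsto b(\,\cdot\,,u)$ is a $C^1$ map $C(\ol{B}) \to L^r(B)$. Its derivative at $u$ is multiplication by $Q(u) = \p_t b(\,\cdot\,,u)$.
\end{Lemma}

\begin{proof}
The map $Q \colon C(\ol{B}) \to L^r(B)$ is continuous by \eqref{eq_admissible} and dominated convergence. The claim follows since
\[
\norm{b(\,\cdot\,,u+v) - b(\,\cdot\,,u) - Q(u)v}_{L^r} \leq \norm{v}_{L^\infty} \int_0^1 \norm{Q(u+sv) - Q(u)}_{L^r} \,ds. \qedhere
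\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_maps}]
By Lemma \ref{lemma_superposition}, the map
\[
N_j \colon X \to L^r(B) \times Y, \qquad N_j(u) = (\Delta u + b_j(\,\cdot\,,u), u|_{\p B}),
\]
is $C^1$ with $DN_j(u) = L_{\p_t b_j(\,\cdot\,,u)}$. We have $N_j(0) = 0$, and $DN_j(0)$ is invertible by the choice of $c$. By the inverse function theorem, $N_j$ restricts to a $C^1$ diffeomorphism from a neighborhood $U_j$ of $0$ onto a neighborhood of $0$. For small $f$ set
\[
S_j(f) = (N_j|_{U_j})^{-1}(0,f).
\]
This gives (a). Since $DN_j$ is invertible throughout $U_j$, it also gives (b).

To prove (c), take $f$ so small that $\norm{S_1(f)}_X \leq \delta$. By \eqref{eq_inclusion} there is a solution $y_f$ of $\Delta y_f + a_2(x,y_f) = 0$ in $\Om$, with $\norm{y_f}_{W^{2,r}(\Om)} \leq C$, whose Cauchy data on $\p\Om$ are those of $w_1 + S_1(f)$. Define
\[
u_f =
\begin{cases}
y_f - w_2 & \text{in $\Om$,} \\
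S_1(f) & \text{in $B \setminus \Om$.}
\end{cases}
\]
Since $w_1$ and $w_2$ have the same Cauchy data, $y_f - w_2 - S_1(f)$ has zero Cauchy data on $\p\Om$. It therefore lies in $W^{2,r}_0(\Om)$ (see \cite[Section 1.5.1]{Gri85}), and its extension by zero lies in $X$. Hence $u_f \in X$, with norm bounded independently of $f$. As $b_1 = b_2$ outside $\Om$, we have $N_2(u_f) = (0,f)$.

We claim that $u_f \to 0$ in $X$ as $f \to 0$. By the compact embedding, any sequence $f_k \to 0$ has a subsequence along which $u_{f_k}$ converges in $C(\ol{B})$ to some $u$. Along this subsequence,
\[
u_{f_k} = L_0^{-1}(-b_2(\,\cdot\,,u_{f_k}), f_k)
\]
converges in $X$ by Lemma \ref{lemma_superposition}. Thus $u \in X$ and
\[
|\Delta u| = |b_2(\,\cdot\,,u)| \leq m|u|, \qquad m = \sup_{|t| \leq \norm{u}_{L^\infty}} |\p_t b_2(\,\cdot\,,t)| \in L^r(B).
\]
In $E$ we have $u = \lim S_1(f_k) = 0$, so $u = 0$ in $B$ by Theorem \ref{thm_ucp}. This proves the claim.

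We may therefore choose $V$ so small that $u_f \in U_2$ for all $f \in V$. Since $N_2$ is injective in $U_2$, we get $u_f = S_2(f)$, and (c) follows.
\end{proof}

\section{Inverse problem}\label{sec_inverse}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Let $\varphi = w_2 - w_1$. Since $\Delta\varphi = a_1(x,w_1) - a_2(x,w_2)$, for a.e.\ $x \in \Om$ and all $\lambda$ we have
\[
(T_\varphi a_2)(x,w_1(x)+\lambda) - a_1(x,w_1(x)+\lambda) = b_2(x,\lambda) - b_1(x,\lambda).
\]
So we must find $\eps > 0$ such that $b_1(x,\,\cdot\,) = b_2(x,\,\cdot\,)$ on $(-\eps,\eps)$ for a.e.\ $x \in \Om$.

We first show that $S_1 = S_2$. Differentiating the identity in Proposition \ref{prop_maps}(c) gives $DS_1(f)h = DS_2(f)h$ in $E$, for all $f \in V$ and $h \in Y$. In particular these two functions have the same normal derivative on $\p B$. By part (b) and \eqref{eq_dn}, this means that $\Lambda_{q_{1,f}} = \Lambda_{q_{2,f}}$. Theorem \ref{thm_linear} yields $q_{1,f} = q_{2,f}$, and then (b) yields $DS_1(f) = DS_2(f)$. Since $V$ is a ball and $S_1(0) = S_2(0)$, the two maps coincide. We denote them by $S$.

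By part (a), for each $f \in V$ the identity
\begin{equation}\label{eq_graphs}
b_1(x,S(f)(x)) = b_2(x,S(f)(x))
\end{equation}
holds for a.e.\ $x$, since both sides equal $-\Delta S(f)(x)$. Apply this to a countable dense subset of $V$. For a.e.\ $x$ both sides are continuous in $f$, so there is a single null set outside of which \eqref{eq_graphs} holds for all $f \in V$.

It remains to find $\eps > 0$ such that
\[
I_x = \{ S(f)(x) : f \in V \}
\]
contains $(-\eps,\eps)$ for every $x \in \ol{\Om}$. Each $I_x$ is an interval because $V$ is connected. Fix $x_0 \in \ol{\Om}$. By Proposition \ref{prop_nonvanishing} below, some solution $v \in X$ of $(\Delta + q_{1,0})v = 0$ has $v(x_0) \neq 0$, and by (b) we have $v = DS(0)(v|_{\p B})$. Thus $f \mapsto S(f)(x_0)$ vanishes at $0$ with nonzero derivative, so it takes both signs. By continuity there are $f_\pm \in V$ and $\eta > 0$ such that
\[
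S(f_-)(x) < -\eta \quad \text{and} \quad S(f_+)(x) > \eta
\]
for all $x$ in a neighborhood of $x_0$. For these $x$ we have $(-\eta,\eta) \subseteq I_x$. Finitely many such neighborhoods cover $\ol{\Om}$, and we let $\eps$ be the least of the corresponding numbers $\eta$.
\end{proof}

\section{Nonvanishing solutions}\label{sec_nonvanishing}

We finish with the linear fact used above. The idea is that if all solutions vanished at $x_0$, then the Green function with pole at $x_0$ could be continued by zero across $\p B$.

\begin{Proposition}\label{prop_nonvanishing}
Let $q \in L^r(B)$ be nonresonant and let $x_0 \in B$. Then some solution $v \in X$ of $(\Delta+q)v = 0$ satisfies $v(x_0) \neq 0$.
\end{Proposition}

\begin{proof}
The functional $F \mapsto (L_q^{-1}(F,0))(x_0)$ is bounded on $L^r(B)$, so it is represented by some $g \in L^{r'}(B)$, where $1/r + 1/r' = 1$. Suppose that all solutions vanish at $x_0$. For any $u \in X$ the function $u - L_q^{-1}((\Delta+q)u,0)$ is a solution, and therefore
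\begin{equation}\label{eq_green}
u(x_0) = \int_B g\,(\Delta+q)u \,dx, \qquad u \in X.
\end{equation}
Extend $g$ and $q$ by zero to $\mR^n$, and let $U = \mR^n \setminus \{x_0\}$. Applying \eqref{eq_green} to restrictions of functions in $C_c^\infty(U)$ shows that $\Delta g = -qg$ in $U$ in the sense of distributions.

We check that $g \in W^{2,r}_{\mathrm{loc}}(U)$. In any ball $B'$ with $\ol{B'} \subseteq U$, the function $g$ is the sum of a harmonic function and the Newtonian potential of $-qg|_{B'}$. Fix $\theta$ with $0 < \theta < 2/n - 1/r$, and suppose that $g \in L^p_{\mathrm{loc}}(U)$ for some $p \geq r'$. Then $qg \in L^s_{\mathrm{loc}}(U)$ with $1/s = 1/p + 1/r \leq 1$. By Young's inequality the Newtonian potential maps $L^s(B')$ to $L^t(B')$ whenever $1 \leq t \leq \infty$ and $1/t > 1/s - 2/n$. Hence $g \in L^t_{\mathrm{loc}}(U)$ with $1/t = \max\{1/p - \theta, 0\}$. Starting from $p = r'$, we reach $g \in L^\infty_{\mathrm{loc}}(U)$ in finitely many steps. Then $qg \in L^r_{\mathrm{loc}}(U)$, and \cite[Theorem 9.9]{GT01} gives $g \in W^{2,r}_{\mathrm{loc}}(U)$.

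The set $U$ is connected and $g$ vanishes outside $\ol{B}$. By Theorem \ref{thm_ucp}, $g = 0$ a.e. This contradicts \eqref{eq_green} with $u = 1$.
\end{proof}

\end{document}
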